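# Stability of the spin gap in coupled alternating chains, and the case of VOSeO$_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density-functional calculations describe VOSeO$_3$ as an array of alternating spin-1/2 chains, but leave open how much interchain exchange the spin gap of such an array can bear. We prove a lower bound on this coupling for any alternation and any unfrustrated arrangement of chains in two or three dimensions. If the isolated chain has exchange $J$, gap $\Delta$ and correlations bounded by $r^{-\eta}$, the array keeps a spin gap above $\Delta/2$ for interchain exchange up to $J(\Delta/J)^{2-\eta+o(1)}$. This holds unconditionally with some $\eta>0$. The accepted value $\eta=1$ gives the scale predicted by chain mean-field theory, whose formula for the susceptibility we derive with a controlled remainder. The published hoppings of VOSeO$_3$ lie well beyond this scale.

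---

Magnetic insulators with a small singlet-triplet gap are sought after because a laboratory field can close the gap and produce a quantum gas of triplets [1]. Alternating chains are natural candidates. When the exchanges $J$ and $\alpha J$ are nearly equal, the gap is of order $J(1-\alpha)^{2/3}$, up to logarithms [2], and can be far below $J$. Such a gap is also fragile, since interchain exchange favours Néel order.

VOSeO$_3$ illustrates the difficulty. Trombe *et al.* [3] interpreted its susceptibility in terms of weakly coupled dimers, but could not extract a gap. Valentí, Saha-Dasgupta and Mila [4] then found from its band structure that it consists of alternating chains with moderate interchain hopping, and proposed it for high-field studies on account of a presumably small gap. Their calculation does not show that the coupled chains have a gap.

What is known about this question is mostly approximate. Chain mean-field theory [5] places the transition where the interchain exchange equals the inverse staggered susceptibility of one chain, and particular lattices have been studied numerically [6]. Convergent expansions [7] start from isolated dimers and do not reach $\alpha\simeq1$. The finite-size test behind the proof of the Haldane gap has been extended to higher dimensions [8], but it needs a Hermitian transfer matrix in every direction and a separate finite-size calculation for each model. The recent gap bounds from Lee-Yang zeros [9] are proportional to an applied field and vanish without it.

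In order to go further, we derive an inequality that replaces Wick's theorem for unfrustrated Heisenberg magnets, and use it to follow the correlations as the chains are coupled. This reduces the stability of the three-dimensional gap to two integrals over a single chain. We know of no earlier proof that reaches the mean-field scale.

We first specify the model. A spin is labelled by $x=(n,m)$, where $n=1,\dots,L$ runs along a chain, $L$ is even, and $m$ ranges over a finite subset of $\mathbb Z^2$. The Hamiltonian is
$$
H_\lambda=\sum_{n,m}J_n\,\mathbf S_{n,m}\cdot\mathbf S_{n+1,m}+\lambda\sum_{\{x,y\}}J'_{xy}\,\mathbf S_x\cdot\mathbf S_y ,\tag{1}
$$
with $J_n=J>0$ for odd $n$, $J_n=\alpha J$ for even $n$, and $0<\alpha<1$. The parameter $\lambda$ takes us from isolated chains ($\lambda=0$) to the physical array ($\lambda=1$). Boundaries may be open or periodic.

The couplings $J'_{xy}$ join different chains and have range at most $\rho\ge1$ in each coordinate. They need not be periodic, and their strength is measured by
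$$
j=\max_x\sum_y|J'_{xy}| .
$$
We assume that they are unfrustrated: there are signs $\epsilon_x=\pm1$, alternating along each chain, with $\epsilon_x\epsilon_yJ'_{xy}\le0$. Ferromagnetic bonds are therefore allowed. The ground state is a unique singlet [10], and the spin gap is $E_1-E_0$, where $E_M$ is the lowest energy with total $S^z=M$. Let $0<\Delta\le J$ be the spin gap of one chain, or a lower bound on it, and put $\xi=J/\Delta$.

With $\mathbf s_x=2\epsilon_x\mathbf S_x$, the staggered correlation function at inverse temperature $\beta$ is
$$
G_{12}=\langle T\,s^z_1s^z_2\rangle .
$$
Here $1=(x_1,\tau_1)$ is a point of space and imaginary time, and $\int_1$ will stand for $\sum_{x_1}\int d\tau_1$. We introduce the distance and weights
$$
d_{12}=\max\Big(\frac{|n_{12}|}{\rho\xi},\frac{|m_{12}|_\infty}{\rho},\Delta|\tau_{12}|\Big),\qquad w=(1+d)^3,\qquad e=\exp(\Delta|\tau|/4),
$$
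where differences in periodic directions are taken the shorter way round. Every interchain bond has $d\le1$. The quantities that matter are
$$
X=\max_1\int_2w_{12}^2e_{12}^2G_{12},\qquad Q=\max_1\int_2G_{12}^2,\qquad V=\max_1\int_2w_{12}^{-2}.\tag{2}
$$
Thus $X$ is a weighted staggered susceptibility and $V\le C\rho^3\xi^2/J$ is a correlation volume. A subscript $0$ denotes the value for an isolated chain. Our results, all at zero temperature and uniform in the size of the array, are the following.

**(A)** *If*
$$
jX_0<\tfrac1{150},\qquad j^3VQ_0X_0<\tfrac1{600},\tag{3}
$$
*then the array has $X\le2X_0$, and its spin gap exceeds $\Delta/2$.*

**(B)** *If moreover all spins are related by symmetries of $H_\lambda$, the staggered susceptibility $\chi=\frac14\int_2G_{12}$ of the array obeys*
$$
\frac1\chi=\frac1{\chi_0}-j\left[1+O(j\chi_0)+O\!\left(\frac{\sqrt{jVQ_0X_0}}{\chi_0}\right)\right],\tag{4}
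$$
*with absolute constants in the remainder.*

**(C)** *Suppose that the isolated chain satisfies*
$$
G_{12}\le A(1+r)^{-\eta},\qquad r=|n_{12}|+J|\tau_{12}|,\qquad 0\le\eta\le1.\tag{5}
$$
*For every $\theta>0$ there is a constant $c=c(A,\eta,\theta,\rho)>0$ such that (3) holds whenever*
$$
j\le cJ(\Delta/J)^{2-\eta+\theta}.\tag{6}
$$

**(D)** *For open chains, (5) holds with some $A$ and $\eta>0$ independent of $\alpha$ and $L$. For every $\alpha<1$, $\Delta$ can be chosen independent of $L$.*

The main tool is a bound on the four-spin correlation. By rotation invariance,
$$
\langle T\,s_1^as_2^bs_3^cs_4^d\rangle=F_1\delta_{ab}\delta_{cd}+F_2\delta_{ac}\delta_{bd}+F_3\delta_{ad}\delta_{bc}.
$$
We shall see that $G\ge0$. Put $R=\sqrt G$, pointwise, and
$$
g_1=R_{12}R_{34},\qquad g_2=R_{13}R_{24},\qquad g_3=R_{14}R_{23}.
$$
Wick's theorem would give $F_i=g_i^2$. We claim that, at any temperature and for any unfrustrated couplings,
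$$
|F_i+F_k-g_i^2-g_k^2|\le2g_ig_k\qquad(i\ne k).\tag{7}
$$

The proof combines a form of the Lee-Yang theorem of Asano and of Suzuki and Fisher [11] with the theory of stable polynomials [12]. Call a polynomial *stable* if it does not vanish when all its variables have positive real part. Products, identification of variables, differentiation, setting a variable to zero and coefficientwise limits give either a stable polynomial or zero. This follows from the Gauss-Lucas and Hurwitz theorems.

We also need a known fact about quadratic forms [12]. If $M\neq0$ is symmetric with nonnegative entries, then $z^TMz$ is stable if and only if $M$ has exactly one positive eigenvalue. Indeed, a zero $z=u+iv$ with all $u_k>0$ means that $u^TMv=0$ and $v^TMv=u^TMu>0$. Such a $v$ exists exactly when $M$ is positive on a plane.

Rotate the spins with $\epsilon_x=-1$ by $\pi$ about $z$. Then $s^\pm=(s^x\pm is^y)/2$ become the usual raising and lowering matrices. Each Trotter factor of $e^{-\beta H}$ takes the form
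$$
\exp[u(\sigma^x\sigma^x+\sigma^y\sigma^y\pm\sigma^z\sigma^z)],\qquad u\ge0 .
$$
Up to a common factor, its matrix elements are $a_1=e^{\pm2u}$ for parallel spins, $a_2=\cosh2u$ for antiparallel spins left unchanged, and $a_3=\sinh2u$ for an exchange. All are nonnegative, so $G_{12}=2\langle Ts_1^+s_2^-\rangle\ge0$.

To an operator $O$ we attach the polynomial
$$
\sum_{\nu,\nu'}\langle\nu|O|\nu'\rangle\prod_xz_x^{\nu_x}\zeta_x^{1-\nu'_x},
$$
where $\nu_x=0,1$ labels down and up spins. A Trotter factor gives
$$
a_1(z_1z_2+\zeta_1\zeta_2)+a_2(z_1\zeta_2+z_2\zeta_1)+a_3(z_1\zeta_1+z_2\zeta_2).
$$
The eigenvalues of this form are proportional to $a_1+a_2+a_3$, $a_1-a_2-a_3$, $a_2-a_1-a_3$ and $a_3-a_1-a_2$. Since $a_1=a_2\pm a_3$, only the first is positive, and the form is stable. The insertions $1+ts^-$ and $1+ts^+$ give $z+\zeta+t$ and $z\zeta(z^{-1}+\zeta^{-1}+t)$, which are stable in $(z,\zeta,t)$.

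Summing over an intermediate spin index, in a product or a trace, amounts to setting the corresponding $\zeta$ and $z$ equal and differentiating at zero. This preserves stability. Passing to the Trotter limit and using conservation of $S^z$, we find that
$$
\begin{aligned}
&\langle T(1+t_1s_1^+)(1+t_2s_2^+)(1+t_3s_3^-)(1+t_4s_4^-)\rangle\\
&\qquad=1+\tfrac12\sum_{k=1,2}\sum_{l=3,4}G_{kl}t_kt_l+\tfrac14D\,t_1t_2t_3t_4
\end{aligned}
$$
is stable, where $D=F_2+F_3\ge0$.

Now replace $t_3,t_4$ by their inverses and multiply by $t_3t_4$. The result is a stable quadratic form in four variables with nonnegative coefficients. It has exactly one positive eigenvalue, so its determinant is not positive. That determinant is a positive multiple of
$$
D^2+g_2^4+g_3^4-2Dg_2^2-2Dg_3^2-2g_2^2g_3^2=[D-(g_2+g_3)^2][D-(g_2-g_3)^2].
$$
This proves (7) for $F_2+F_3$. The other two cases follow by relabelling the points.

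We next turn (7) into a differential inequality, as is done with the Lebowitz inequality in the Ising model [13]. An interchain bond contributes $-\frac\lambda4|J'_{xy}|\,\mathbf s_x\cdot\mathbf s_y$ to $H_\lambda$. Hence $\partial_\lambda G_{12}$ is the sum over bonds $\{3,4\}$, integrated over their common time, of $\frac14|J'|W$, where
$$
\begin{aligned}
W&=3F_1+F_2+F_3-3g_1^2\\
&=\tfrac32(F_1+F_2)+\tfrac32(F_1+F_3)-\tfrac12(F_2+F_3)-3g_1^2 .
\end{aligned}
$$
By (7),
$$
|W-g_2^2-g_3^2|\le g_2g_3+3g_1(g_2+g_3).
$$
Define the kernels $\mathcal J_{34}=|J'_{x_3x_4}|\delta(\tau_3-\tau_4)$ and $\mathcal K_{34}=\mathcal J_{34}R_{34}$. With products in parentheses denoting convolutions, we obtain
$$
\Big|\partial_\lambda G_{12}-\tfrac14(G\mathcal JG)_{12}\Big|\le\tfrac18\int_{3,4}\mathcal J_{34}R_{13}R_{14}R_{23}R_{24}+\tfrac34R_{12}(R\mathcal KR)_{12}.\tag{8}
$$
Setting the right-hand side to zero gives chain mean-field theory. Since $2g_2g_3\le g_2^2+g_3^2$, Eq. (8) implies
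$$
\partial_\lambda G_{12}\le\tfrac38(G\mathcal JG)_{12}+\tfrac34R_{12}(R\mathcal KR)_{12}.\tag{9}
$$
The last term contains the factor $R_{34}$, which is small because the points 3 and 4 lie on different chains. Keeping track of this factor is what allows us to reach the mean-field scale.

To prove (A), we work first at finite $\beta$, with $X_0$ and $Q_0$ taken at that temperature and satisfying (3). Let $Y$ be the largest equal-time value of $G$ on an interchain bond, so that $Y=0$ at $\lambda=0$. Put
$$
\kappa=j\sqrt{YVX}.
$$
The row integrals of $\mathcal J$, $\mathcal K$ and $e^2G$ are at most $j$, $j\sqrt Y$ and $X$. Those of $eR$ are at most $\sqrt{VX}$, by the Cauchy-Schwarz inequality. These kernels are symmetric and nonnegative, so the same numbers bound their norms on every $L^p$.

For a bond $\{3,4\}$ we have $1+d_{12}\le(1+d_{13})+(1+d_{42})$, whence
$$
w_{12}\le4(w_{13}+w_{42}),\qquad w_{12}^2\le32(w_{13}^2+w_{42}^2),\qquad e_{12}\le e_{13}e_{42}.
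$$
It follows that $\int_2w_{12}^2e_{12}^2(G\mathcal JG)_{12}\le64jX^2$.

For the second term of (9), fix the point 1. The row of $weR$ has $L^2$ norm at most $\sqrt X$. The row of $we\,(R\mathcal KR)$ is bounded by four times the sum of the rows of $(weR)\mathcal K(eR)$ and $(eR)\mathcal K(weR)$. Each of these has $L^2$ norm at most $\kappa\sqrt X$, the first by the operator bounds and the second by Minkowski's inequality. Therefore
$$
\int_2w_{12}^2e_{12}^2R_{12}(R\mathcal KR)_{12}\le8\kappa X .
$$

Hölder's inequality, with exponents $(2,2)$ and $(4/3,4)$, gives in the same way
$$
\int_2G_{12}(G\mathcal JG)_{12}\le jXQ,\qquad\int_2R_{12}^3(R\mathcal KR)_{12}\le\kappa Q .
$$
Pointwise, the Cauchy-Schwarz inequality gives $(G\mathcal JG)_{12}\le jQ$ and $(R\mathcal KR)_{12}\le j\sqrt Y\,X$.

The functions $X,Q,Y$ are maxima of finitely many smooth functions of $\lambda$. They are thus Lipschitz, and (9) yields, almost everywhere, the closed system
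$$
X'\le(24jX+6\kappa)X,\qquad Q'\le(\tfrac34jX+\tfrac32\kappa)Q,\qquad Y'\le\tfrac38jQ+\tfrac34jXY.\tag{10}
$$
As long as $X\le2X_0$ and $Q\le2Q_0$, the last inequality and (3) give $Y\le\frac34jQ_0e^{0.01}\le jQ_0$. Consequently
$$
\kappa\le(2j^3VQ_0X_0)^{1/2}<0.058.\tag{11}
$$
Then $(\ln X)'<0.32+0.35<\ln2$ and $(\ln Q)'<0.1$. Neither quantity can double on $[0,1]$, so these bounds hold up to $\lambda=1$.

Now let $\beta\to\infty$ on the given finite lattice. A spin operator has no matrix element between two singlets, so for an isolated chain $G\le C_Le^{-\Delta|\tau|}$ at large $\beta$. By dominated convergence, $X_0$ and $Q_0$ tend to their ground-state values. The strict inequalities (3) therefore hold for all large $\beta$, and Fatou's lemma gives $X\le2X_0$ at zero temperature.

Disconnected parts of the array can be treated separately. For a connected array, the lowest states with $S^z=0$ and $S^z=1$ have strictly positive amplitudes in the rotated basis, by the Perron-Frobenius theorem. Thus $s_x^+$ connects them, and
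$$
G_{xx}(\tau)\ge c\,e^{-(E_1-E_0)|\tau|}\qquad\text{with }c>0 .
$$
Since $X$ is finite, $E_1-E_0>\Delta/2$. This proves (A).

For (B), let $\chi_\perp$ be the part of $\chi$ coming from points 2 that are not on the chain of the point 1. If $\{3,4\}$ is an interchain bond, every point lies off the chain of 3 or off that of 4. Hence $(RR)_{34}\le8\sqrt{\chi\chi_\perp}$. Integrate (8) over 2 and average over 1, and integrate (9) over the points off the chain of 1. This gives
$$
|\chi'-j\chi^2|\le2j\chi\chi_\perp+\tfrac34\kappa\chi,\qquad\chi_\perp'\le\tfrac32j\chi^2+\tfrac34\kappa\sqrt{\chi\chi_\perp}.
$$
Here we may replace $\kappa$ by its upper bound $(2j^3VQ_0X_0)^{1/2}$. Since $\chi_\perp\le\chi\le X/4$, the first inequality keeps $\chi$ within a fixed factor of $\chi_0$. The second, with $\chi_\perp=0$ at $\lambda=0$, gives $\chi_\perp/\chi=O(j\chi_0+\kappa^2)$. Dividing the first by $\chi^2$, we get
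$$
-(1/\chi)'=j+O(j^2\chi_0+\kappa/\chi_0).
$$
Integrating over $\lambda$ and letting $\beta\to\infty$ yields (4).

Result (C) concerns only the ground state of one chain. Its correlation function is $G=\int e^{-\omega|\tau|}d\mu(\omega)$, where $\mu$ is a real measure on $[\Delta,\infty)$ of total variation at most 1. The measure is positive for coinciding sites, and $G_{xy}(\tau)^2\le G_{xx}(\tau)G_{yy}(\tau)$. We use (5) directly for $|\tau|\le1/\Delta$, and propagate its value at $|\tau|=1/\Delta$ to later times. This gives
$$
G\le C[1+\min(r,\xi)]^{-\eta}e^{-\Delta|\tau|}.\tag{12}
$$

Spatial decay follows from the usual filtering argument [14]. Let $h$ be a smooth function that vanishes below $1/2$ and equals 1 above 1. For $\tau\ne0$ and $\omega>0$, write
$$
h(\omega/\Delta)e^{-\omega|\tau|}=\int_0^\infty k(t)\sin\omega t\,dt .
$$
Repeated integration by parts gives $|k(t)|\le C_pt^{-1}(\Delta t)^{-p}$ for every integer $p\ge0$, uniformly in $\tau$. The integral $\int\sin\omega t\,d\mu$ is, up to a phase, half the expectation value of the real-time commutator $[s_x^z(t),s_y^z]$. It is bounded by 1. At distance $\ell=|n_{12}|\ge1$ it is also bounded by $C(vt/\ell)^\ell$, with $v=O(J)$, by the Lieb-Robinson bound [14]. Splitting the time integral at $t=\ell/2v$, we obtain
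$$
G\le C_p(1+\ell/\xi)^{-p}.\tag{13}
$$
This extends to $\tau=0$ by continuity.

We may assume $\theta\le1/4$. Take the geometric mean of (12) and (13), with weights $1-\theta$ and $\theta$ and with $p\ge8/\theta$. Setting $\eta'=(1-\theta)\eta<1$, we have
$$
G\le C[1+\min(r,\xi)]^{-\eta'}e^{-3\Delta|\tau|/4}(1+\ell/\xi)^{-8}.
$$
Integration gives
$$
JX_0\le C\xi^{2-\eta'},\qquad JQ_0\le C\xi^{2-2\eta'},\qquad J^3VQ_0X_0\le C\xi^{3(2-\eta')}.
$$
Both conditions in (3) therefore hold for $j\le cJ\xi^{\eta'-2}$, which proves (C).

For (D) we use the loop representation of Aizenman and Nachtergaele [15], projecting the ground state out of the product of singlets on the strong bonds. Links occur at rate $J_n/2$, each loop has weight 2, and $G_{12}$ is the probability that the two points lie on the same loop.

Regard each strong bond as a line in the time direction. A link on a strong bond cuts its line, and a link on a weak bond bridges two lines. By Euler's formula, the number of loops is twice the number of clusters, plus the number of bridges, minus the number of cuts, up to a constant. The ensemble is thus the quantum random-cluster model with $q=4$, free boundaries, cut rate $J/4$ and bridge rate $\alpha J$.

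Two points on the same loop border the same cluster. Hence $G$ is at most a connection probability, which increases with the volume and with $\alpha$. Duminil-Copin, Li and Manolescu (Theorem 1.5 of Ref. [16]) proved two facts about this model in infinite volume. When the ratio of bridge rate to cut rate equals 4, the probability of a connection to distance $r$ is at most $r^{-b}$, for some $b>0$. When the ratio is smaller, connection probabilities decay exponentially. The first fact gives (5) for all $\alpha$ and $L$. The second, with the lower bound on $G_{xx}(\tau)$ used above, gives a spin gap independent of $L$ for each $\alpha<1$. This completes the proofs.

The bound on the gap is also a bound on the critical field. The polynomial attached to $e^{-\beta H}$ is stable and homogeneous. With all $z_x=z$ and all $\zeta_x=1$, it therefore has only real zeros, and its coefficients are log-concave by Newton's inequalities. Each coefficient is the sum of the matrix elements of $e^{-\beta H}$ in one $S^z$ sector, so the limit $\beta\to\infty$ shows that $E_M$ is convex in $M$. No state of higher spin can then cross the singlet before the triplet does. Under (3), the magnetization stays zero up to $g\mu_BH_c=E_1-E_0>\Delta/2$.

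It is instructive to compare (6) with the expected phase boundary. The gap of the chain alone, that is, the case $\eta=0$, gives essentially $j\sim\Delta^2/J$. Results (C) and (D) improve this power unconditionally. More generally, a chain whose correlations fall as $r^{-\eta}$ up to the length $\xi$ has $\chi_0\sim\xi^{2-\eta}/J$, so (6) is the mean-field scale $1/\chi_0$ up to an arbitrarily small power. Field theory gives $\eta=1$, up to logarithms [2], and the corresponding exponent has been proved for the critical $q=4$ model on the square lattice [17]. With this input the gap survives up to
$$
j\sim J(\Delta/J)^{1+o(1)}\sim J(1-\alpha)^{2/3+o(1)}.
$$
We have not proved (5) with $\eta=1$ for the alternating chain, and this last form is conditional on the accepted one-dimensional exponents. The constants in (3) are far from optimal. Frustrated couplings and singlet excitations are not covered.

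We finally return to VOSeO$_3$. The hoppings of Ref. [4] are $t_d=83$ and $t_2=79$ meV along the chain. The remaining nonzero ones are $t_4=t_v=40$, $t_s=16$, $t_1=12$ and $t_3=5$ meV. With exchanges $4t^2/U$, they give $\alpha=0.91$. All vanadium sites are equivalent, so each of the remaining paths touches each site at least once. Counting them as interchain bonds gives $j\ge0.52J$. The standard interpolation $\Delta\simeq J(1-\alpha)^{3/4}(1+\alpha)^{1/4}$ [18] gives $\Delta\simeq0.20J$. Hence $j/\Delta\gtrsim2.6$, whatever the value of $U$.

These parameters are far outside the range in which the array is shown to inherit the gap of its chains. Our criterion is only sufficient, so it does not decide the ground state of the compound. Extrapolating (4) with $\chi_0\sim1/\Delta$, which is an estimate and not a proof, points to Néel order. If VOSeO$_3$ does have a gap, this suggests that its interchain couplings are strongly frustrated or that its exchanges depart from $4t^2/U$, for instance through a ferromagnetic term on the edge-sharing bond. Low-temperature specific heat and local-probe measurements would tell whether it orders, and would be a useful first step before high-field work.

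---

[1] T. Giamarchi, C. Rüegg and O. Tchernyshyov, Nat. Phys. **4**, 198 (2008).

[2] M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979); I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989).

[3] J.-C. Trombe *et al.*, New J. Chem. **11**, 321 (1987).

[4] R. Valentí, T. Saha-Dasgupta and F. Mila, arXiv:cond-mat/0209515.

[5] D. J. Scalapino, Y. Imry and P. Pincus, Phys. Rev. B **11**, 2042 (1975); H. J. Schulz, Phys. Rev. Lett. **77**, 2790 (1996).

[6] M. Matsumoto, C. Yasuda, S. Todo and H. Takayama, Phys. Rev. B **65**, 014407 (2001).

[7] T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992); D. A. Yarotsky, *ibid.* **261**, 799 (2006).

[8] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026); T. Grover, arXiv:2611.07400.

[9] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401. See also B. Wong *et al.*, arXiv:2602.03605.

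[10] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[12] Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004); P. Brändén, Adv. Math. **216**, 302 (2007). The triangle inequality for the coefficients of a stable quadratic form in four variables, used for Eq. (7), comes from this literature.

[13] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); J. Glimm and A. Jaffe, Phys. Rev. D **10**, 536 (1974). For related inequalities in the quantum XY model, see *Geometric correlation inequalities for the quantum XY and dimer models*, arXiv:2612.37706.

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006); M. B. Hastings and T. Koma, *ibid.* **265**, 781 (2006).

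[15] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[16] H. Duminil-Copin, J.-H. Li and I. Manolescu, arXiv:1711.02338.

[17] H.-B. Chen *et al.*, arXiv:2605.30030.

[18] T. Barnes, J. Riera and D. A. Tennant, Phys. Rev. B **59**, 11384 (1999).
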